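\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\overline{\mathbb{R}^{n+1}_+}}
\newcommand{\Ct}{\mathcal{C}_\theta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Capillary Gauss curvature flow]{A short proof of convergence for the capillary Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

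\begin{abstract}
Mei, Wang and Weng showed that, for an acute contact angle, the capillary Gauss curvature flow contracts a strictly convex hypersurface to a point, and that the rescaled flow tends to a soliton. We give a short proof of their theorem. The support function is bounded from below by applying Fatou's lemma to the volume formula, so that entropy points, Blaschke--Santal\'o inequalities and non-smooth capillary bodies are not needed. All curvature bounds come from two quotients with a common denominator. Convergence is proved for the whole flow, not only along a sequence of times.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Gauss curvature flow $\p_tX=-K\nu$ of closed convex hypersurfaces goes back to Firey's study \cite{Firey} of worn stones. Tso \cite{Tso} showed that it ends in a point, and Andrews \cite{And99} that for surfaces this point is round. In higher dimensions, convergence of the normalized flow to a soliton is due to Guan and Ni \cite{GN}, and the solitons were shown to be spheres by Choi and Daskalopoulos \cite{CD}, see also \cite{BCD}.

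Mei, Wang and Weng \cite{MWW} introduced a version of this flow with boundary. Fix $\theta\in(0,\pi/2)$ and put $e\coloneqq-E_{n+1}$. A compact, properly embedded hypersurface $\Sigma\subset\Hs$ with $\p\Sigma\subset\p\R^{n+1}_+$ is \emph{capillary} if its outward normal satisfies $\ip{\nu}{e}=-\cos\theta$ along $\p\Sigma$. It is \emph{strictly convex} if its principal curvatures are positive and it cuts off a convex body $\widehat\Sigma$ from the half-space. The model case is the cap $\Ct\coloneqq\{\xi\in\Hs : |\xi-\cos\theta\,e|=1\}$. The \emph{capillary Gauss curvature flow} is
\begin{equation}\label{flow}
\p_tX=-K\tilde\nu\ \text{ on }\Sigma_t,\qquad \ip{\tilde\nu}{e}=0\ \text{ on }\p\Sigma_t,\qquad\text{where }\tilde\nu\coloneqq\nu+\cos\theta\,e,
\end{equation}
and a \emph{soliton} is a capillary hypersurface on which
\begin{equation}\label{soliton}
K=\ell^{-1}\ip{X}{\nu},\qquad\text{where }\ell\coloneqq1+\cos\theta\ip{\nu}{e}.
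\end{equation}
The purpose of this paper is to give a short proof of the main theorem of \cite{MWW}.

\begin{thm}[{\cite[Theorem 1.1]{MWW}}]\label{main}
Let $\theta\in(0,\pi/2)$, and let $\Sigma_0\subset\Hs$ be a smooth, strictly convex capillary hypersurface. Then \eqref{flow} has a smooth solution $\Sigma_t$, consisting of strictly convex capillary hypersurfaces, for
\[
0\le t<T^*\coloneqq\frac{\Vol(\widehat\Sigma_0)}{(n+1)\Vol(\widehat{\Ct})}.
\]
As $t\to T^*$, the hypersurfaces $\Sigma_t$ contract to a point $p\in\p\R^{n+1}_+$, and
\begin{equation}\label{rescaled}
\left(\frac{\Vol(\widehat{\Ct})}{\Vol(\widehat\Sigma_t)}\right)^{\frac1{n+1}}(\Sigma_t-p)
\end{equation}
converges in $C^\infty$ to a smooth, strictly convex capillary hypersurface satisfying \eqref{soliton}.
\end{thm}

As usual for boundary value problems, a smooth solution is one that is $C^\infty$ for $t>0$ and $C^{2,\alpha}$ up to $t=0$. More cannot be asked in general, since the flow forces the conormal derivative of $K$ to vanish, and $\Sigma_0$ need not have this property.

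The proof in \cite{MWW} follows the entropy method of \cite{GN}. Its main difficulty is a positive lower bound for the support function of \eqref{rescaled}. To obtain it, the authors develop capillary polar bodies and a Blaschke--Santal\'o inequality, prove the existence, interiority and stability of an entropy point, and extend the entropy continuously to a class of non-smooth capillary bodies. The curvature is then controlled by six applications of the maximum principle, three before normalization and three after. Among later works, Hu, Hu and Ivaki \cite{HHI} obtained subsequential convergence for a family of anisotropic flows containing \eqref{flow}. They assume even data, for which the origin is automatically well placed. Luo, Wei and Zhou \cite{LWZ} treated free boundary flows in a ball, again by means of entropy points.

\medskip

Our proof has three steps.

First, the curvature is estimated only once, for the normalized flow, assuming $2c\le v\le C$ for its support function $v$. We apply the maximum principle to
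\[
\frac{\ell K}{v-c}\qquad\text{and}\qquad\frac{\Delta v+nv}{v-c}.
\]
Neither can have a maximum on the boundary. The denominator in the second quotient makes a separate lower bound for $K$ unnecessary. This one estimate gives both the continuation of the flow up to $T^*$ and the compactness as $t\to T^*$.

Second, we bound $v$ from below. Firey's functional, centered at $p$, shows that $q\coloneqq v/(\ell K)$ tends to $1$ almost everywhere along suitable times. Let $dm$ be the probability measure on the Gauss image with density proportional to $\ell$. Since the volume can be computed from any horizontal base point $z$, we have
\[
\int\frac{v-\ip zx}{v}\,q\,dm=1.
\]
By Fatou's lemma, a limit $v_*$ satisfies $\int\ip zx\,v_*^{-1}dm\ge0$ whenever $v_*>\ip zx$. One reflection shows that this is impossible if $v_*$ has a zero. This argument replaces all of the convex geometry listed above.

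Third, we show that the limit does not depend on the sequence of times. The concluding argument of \cite[Section 4.5]{MWW} takes this independence for granted. As the solitons have not been classified, it needs a proof, and we derive it from \L ojasiewicz's inequality.

Several ingredients are borrowed. The first quotient is Tso's \cite{Tso}, and the strict sign of its conormal derivative was observed in \cite[Section 4.1]{HHI}. The boundary computation for $\Delta v+nv$ is that of \cite[Section 3.3]{MWW}. From \cite{GN} come the use of Firey's functional with a varying center, both to bound the diameter and to bound the functional at $p$ from below, and the comparison of a support function with its reflection, which serves there to locate the entropy point. Positivity of the support function for the stationary closed problem with nearly constant data is proved in \cite{BS}. The third step is Simon's method \cite{Simon}, which Andrews \cite{And97} applied to closed convex hypersurfaces. All these arguments are carried out in full below, and no result of \cite{MWW} or \cite{GN} is used.

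\medskip

\noindent\emph{Organization of the paper.} Section \ref{sec2} recalls the support function of a capillary hypersurface. Section \ref{sec3} contains the curvature and diameter estimates and proves the contraction to a point. Section \ref{sec4} proves the convergence of the normalized flow. Section \ref{sec5} comments on other speeds.

\section{Preliminaries on capillary hypersurfaces}\label{sec2}

\subsection{The support function}
We identify $\p\R^{n+1}_+$ with $\R^n$ and write $Y'$ for the orthogonal projection of $Y\in\R^{n+1}$ to $\R^n$. We work on
\[
S\coloneqq\{x\in\mathbb S^n : x_{n+1}\ge\cos\theta\},
\]
with round metric $\sigma$, connection $\n$ and outward conormal $\mu$. Here $\ell(x)=1-\cos\theta\,x_{n+1}\in(0,1)$. Since $\theta$ is acute,
\begin{equation}\label{proj}
\ip{Y'}{x}\le\ip Yx\qquad\text{for all }Y\in\Hs,\ x\in S.
\end{equation}
A function $h$ on $S$ is called \emph{admissible} if $A[h]\coloneqq\n^2h+h\sigma$ is positive definite and
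\begin{equation}\label{robin}
\n_\mu h=\cot\theta\,h\qquad\text{on }\p S.
\end{equation}

We use the standard Gauss map parametrization, see \cite[Section 2]{MWWX}. The Gauss map of a strictly convex capillary hypersurface $\Sigma$ is a diffeomorphism onto $S$, and the support function $h(x)=\max_{Y\in\widehat\Sigma}\ip Yx$ is admissible on $S$. Conversely, every admissible $h$ arises in this way, from the hypersurface $X=\n h+hx$. The eigenvalues of $A[h]$ are the principal radii, so $K=1/\det A[h]$, and $\n A[h]$ is totally symmetric. The cap $\Ct$ corresponds to $h=\ell$. As a convex body is the intersection of its supporting half-spaces at regular boundary points,
\begin{equation}\label{body}
\widehat\Sigma=\{Y\in\Hs : \ip Yx\le h(x)\text{ for all }x\in S\}.
\end{equation}

\subsection{Volume and boundary identities}
For $z\in\R^n$, the vector field $Y-z$ is tangent to the flat face of $\widehat\Sigma$. The divergence theorem therefore gives
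\begin{equation}\label{volume}
\int_S\big(h-\ip zx\big)\det A[h]\,d\sigma=(n+1)\Vol(\widehat\Sigma)\qquad\text{for all }z\in\R^n.
\end{equation}
In particular $\omega\coloneqq\int_S\ell\,d\sigma=(n+1)\Vol(\widehat{\Ct})$. We set
\[
dm\coloneqq\omega^{-1}\ell\,d\sigma,\qquad V(h)\coloneqq\frac1{n+1}\int_Sh\det A[h]\,d\sigma=\Vol(\widehat\Sigma).
\]

\begin{prop}\label{prop-basic}
Let $h\in C^3(S)$ be admissible, and let $(a^{ij})$ be the inverse of $A=A[h]$.
\begin{enumerate}
\item For every unit vector $\tau$ tangent to $\p S$,
\begin{equation}\label{bdry}
A(\tau,\mu)=0,\qquad(\n_\mu A)(\tau,\tau)=\cot\theta\,\big(A(\mu,\mu)-A(\tau,\tau)\big).
\end{equation}
\item On $C^2$ functions $\phi$ satisfying \eqref{robin}, the linearization $\cA_h\phi\coloneqq(\det A)\,a^{ij}A[\phi]_{ij}$ of $\det A$ is symmetric in $L^2(d\sigma)$, and $V'(h)\phi=\int_S\phi\det A\,d\sigma$.
\end{enumerate}
\end{prop}

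\begin{proof}
(1) Extend $\tau$ to a unit tangent field of $\p S$. Then $\n_\tau\mu=\cot\theta\,\tau$ and $\ip{\n_\tau\tau}{\mu}=-\cot\theta$. By \eqref{robin}, $A(\tau,\mu)=\tau(\n_\mu h)-\cot\theta\,\n_\tau h=0$. Differentiating this identity along $\tau$ gives
\[
0=(\n_\tau A)(\tau,\mu)-\cot\theta\,A(\mu,\mu)+\cot\theta\,A(\tau,\tau),
\]
and $\n A$ is symmetric.

(2) The cofactor tensor $(\det A)a^{ij}$ is divergence free because $\n A$ is symmetric, and by (1) it has $\mu$ as an eigenvector on $\p S$. Hence, if $\phi$ and $\psi$ satisfy \eqref{robin},
\[
\int_S(\psi\cA_h\phi-\phi\cA_h\psi)\,d\sigma=\int_{\p S}\frac{\det A}{A(\mu,\mu)}\,(\psi\n_\mu\phi-\phi\n_\mu\psi)=0.
\]
Taking $\psi=h$ gives $\int_Sh\cA_h\phi\,d\sigma=n\int_S\phi\det A\,d\sigma$, and the formula for $V'$ follows.
\end{proof}

\section{Capillary Gauss curvature flow}\label{sec3}

This section proves the first half of Theorem \ref{main}, together with the rate of contraction. Put
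\[
r(t)\coloneqq\big((n+1)(T^*-t)\big)^{\frac1{n+1}},\qquad\text{so that}\quad r'=-r^{-n}.
\]
From now on, $C$ denotes positive constants that do not depend on time.

\begin{thm}\label{thm-point}
Under the assumptions of Theorem \ref{main}, flow \eqref{flow} has a smooth, strictly convex solution on $[0,T^*)$. It satisfies $\diam\widehat\Sigma_t\le Cr(t)$, and the bodies $\widehat\Sigma_t$ decrease to a point $p\in\p\R^{n+1}_+$.
\end{thm}

\subsection{The scalar flow and its normalization}
Since $\ip{\tilde\nu}{\nu}=\ell$, the support function of a solution of \eqref{flow} satisfies
\begin{equation}\label{scalar}
\p_th=-\frac{\ell}{\det A[h]}\ \text{ in }S,\qquad\n_\mu h=\cot\theta\,h\ \text{ on }\p S.
\end{equation}
For $t<T^*$, the substitution
\[
v(x,s)\coloneqq\frac{h(x,t)}{r(t)},\qquad s\coloneqq\log\frac{r(0)}{r(t)},\qquad\frac{ds}{dt}=r^{-n-1},
\]
turns \eqref{scalar} into the equivalent problem
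\begin{equation}\label{normalized}
\p_sv=v-f\ \text{ in }S,\qquad\n_\mu v=\cot\theta\,v\ \text{ on }\p S,\qquad\text{where }f\coloneqq\frac{\ell}{\det A[v]}.
\end{equation}
The function $-1/\det A$ is increasing and concave on positive definite matrices. The theory of concave parabolic equations with oblique boundary conditions (see \cite[Chapter XIV]{Lie} and \cite{Dong}), combined with Schauder estimates, gives the following two standard facts.
\begin{itemize}
\item[(P1)] For smooth admissible initial data, \eqref{scalar} has a unique admissible solution for a short time. It is $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$, with $|\n^kh|=O(t^{(2+\alpha-k)/2})$ for $k\ge3$.
\item[(P2)] If a solution of \eqref{normalized} on $[0,s^*)$, $s^*\le\infty$, satisfies $|v|\le C$ and $C^{-1}\sigma\le A[v]\le C\sigma$, then each derivative of $v$ is bounded on $S\times[s_0,s^*)$, for every $s_0>0$.
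\end{itemize}

A solution of \eqref{scalar} gives back a solution of \eqref{flow}. Indeed, $\n\ell+\ell x=\tilde\nu$, so $X=\n h+hx$ satisfies $\p_tX=-K\tilde\nu-\ell\n K$ and $dX=A[h]$. Both $\ell$ and $\ell K=-\p_th$ satisfy \eqref{robin}, whence
\begin{equation}\label{neumann}
\n_\mu K=0\qquad\text{on }\p S,\text{ for }t>0.
\end{equation}
By \eqref{bdry}, the field $\ell A[h]^{-1}\n K$ is then tangent to $\p S$, and by (P1) its $C^1$ norm is integrable at $t=0$. Composing $X$ with the flow of this field yields \eqref{flow}.

Let $h$ be the maximal admissible solution of \eqref{scalar}, defined on $[0,T)$. It is strictly decreasing in $t$, so the bodies $\widehat\Sigma_t$ are nested by \eqref{body}. Proposition \ref{prop-basic} gives $\frac d{dt}V(h)=-\omega$. Hence $T\le T^*$ and
\begin{equation}\label{vol-t}
\Vol(\widehat\Sigma_t)=\omega\,(T^*-t)=r(t)^{n+1}\Vol(\widehat{\Ct}).
\end{equation}

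\subsection{Evolution equations}
In this subsection and the next, $A=(a_{ij})\coloneqq A[v]$ has inverse $(a^{ij})$ and eigenvalues $\lambda_1,\dots,\lambda_n$, and
\[
K\coloneqq\frac1{\det A},\qquad H\coloneqq\tr A^{-1},\qquad\Phi\coloneqq\tr A=\Delta v+nv,\qquad\cL\coloneqq\p_s-fa^{ij}\n_i\n_j.
\]
Note that $f=\ell K\le K$.

\begin{prop}\label{prop-evol}
Let $C_0\coloneqq n^2+\max_S|\Delta\log\ell|$. Along \eqref{normalized}, for $s>0$,
\begin{equation}\label{evol}
\cL v=v-(n+1)f+fvH,\qquad\cL f=f^2H-nf,\qquad\cL\Phi\le\Phi+C_0f.
\end{equation}
On $\p S$ we have $\n_\mu f=\cot\theta\,f$ and $\n_\mu\Phi\le0$.
\end{prop}

\begin{proof}
The first equation follows from $a^{ij}\n_i\n_jv=n-vH$, and the second from $\p_sf=-fa^{ij}A[v-f]_{ij}$. For the third, commuting derivatives on the unit sphere gives $\Delta a_{ij}=\n_i\n_j\Phi+na_{ij}-\Phi\sigma_{ij}$. By the concavity of $\log\det$,
\[
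\frac{\Delta f}{f}\ge\Delta\log f\ge\Delta\log\ell-a^{ij}\Delta a_{ij}\ge-C_0-a^{ij}\n_i\n_j\Phi.
\]
It remains to insert this into $\p_s\Phi=\Phi-\Delta f-nf$.

The function $f=v-\p_sv$ satisfies \eqref{robin} because $v$ does. At a point of $\p S$, by \eqref{bdry}, we may diagonalize $A$ in an orthonormal frame with $e_n=\mu$. Then \eqref{neumann} reads $\sum_i\lambda_i^{-1}\n_\mu a_{ii}=0$. Eliminating $\n_\mu a_{nn}$ and using \eqref{bdry}, we get
\[
\n_\mu\Phi=\sum_{i<n}\Big(1-\frac{\lambda_n}{\lambda_i}\Big)\n_\mu a_{ii}=-\cot\theta\sum_{i<n}\frac{(\lambda_n-\lambda_i)^2}{\lambda_i}\le0.\qedhere
\]
\end{proof}

\subsection{Curvature estimates}

\begin{prop}\label{prop-curv}
Let $v$ be an admissible solution of \eqref{normalized} on $[0,s^*)$, $s^*\le\infty$, with $2c\le v\le C$ for some $c>0$. Then $C^{-1}\sigma\le A[v]\le C\sigma$ on $S\times[0,s^*)$.
\end{prop}

\begin{proof}
Fix $s_0\in(0,s^*)$. The claim is clear on $[0,s_0]$. Let $G$ be either $f$ or $\Phi$, and put
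\[
W\coloneqq\frac G{v-c}.
\]
We bound the maximum of $W$ over $S\times[s_0,s_1]$ independently of $s_1<s^*$, and may assume that it is attained at a time later than $s_0$. In both cases $\n_\mu G\le\cot\theta\,G$ on $\p S$, so that
\[
\n_\mu\log W\le\cot\theta\Big(1-\frac v{v-c}\Big)<0.
\]
The maximum point therefore lies in the interior of $S$. There $\n W=0$ and $\cL W\ge0$, which gives
\begin{equation}\label{atmax}
\frac{\cL G}{W}\ge\cL v=v-(n+1)f+fvH.
\end{equation}

Let $G=f$. By \eqref{evol}, the left side of \eqref{atmax} is at most $(v-c)fH$. Hence $cH\le n+1$ at the maximum point, and $f\le K\le(H/n)^n\le C$ there. This bounds $W$.

Let $G=\Phi$. We may assume that $W\ge1$ at the maximum point. The left side of \eqref{atmax} is then at most $v-c+C_0f$, and so
\[
c+fvH\le(n+1+C_0)f.
\]
This gives both $K\ge f\ge C^{-1}$ and $H\le C$ at that point. Hence $\lambda_i\le H^{n-1}/K\le C$ there for each $i$, which again bounds $W$.

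Consequently $f\le C$ and $\Phi\le C$ everywhere. Thus the $\lambda_i$ are bounded above, and their product $\ell/f$ is bounded below by a positive constant. The claim follows.
\end{proof}

\subsection{Monotonicity and the diameter}
For $z\in\R^n$ write $h_z\coloneqq h-\ip zx$. If $h_z(\cdot,t)>0$ on $S$, then Firey's functional
\[
F(z,t)\coloneqq\int_S\log\frac{h_z(x,t)}{r(t)}\,dm
\]
is defined at time $t$ and, since $h$ decreases, at all earlier times.

\begin{prop}\label{prop-mono}
As long as $h_z>0$,
\begin{equation}\label{mono}
\p_tF(z,t)=-r^{-n-1}\int_S\frac{(q_z-1)^2}{q_z}\,dm,\qquad\text{where }q_z\coloneqq\frac{h_z\det A[h]}{r^{n+1}\ell}.
\end{equation}
Moreover, for each $t<T$ there is a point $z_t\in\R^n$, the projection of a point of $\widehat\Sigma_t$, such that $h_{z_t}(\cdot,t)>0$ and
\begin{equation}\label{diam}
\log\frac{\diam\widehat\Sigma_t}{r(t)}\le F(z_t,t')+C\qquad\text{for all }t'\in[0,t].
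\end{equation}
\end{prop}

\begin{proof}
By \eqref{scalar}, $\p_tF=-r^{-n-1}\int_S(q_z^{-1}-1)\,dm$. By \eqref{volume} and \eqref{vol-t}, $\int_S(q_z-1)\,dm=0$. Adding the two integrands gives \eqref{mono}.

Choose interior points $Y\pm aw$ of $\widehat\Sigma_t$ with $|w|=1$ and $a\ge\frac14\diam\widehat\Sigma_t$, and let $z_t\coloneqq Y'$. By \eqref{proj},
\[
h_{z_t}(x,t)\ge h(x,t)-\ip Yx>a\,|\ip wx|\qquad\text{on }S.
\]
Also $\int_S\log|\ip wx|\,dm\ge\omega^{-1}\int_{\mathbb S^n}\log|x_1|\,d\sigma>-\infty$. This proves \eqref{diam} for $t'=t$, and \eqref{mono} extends it to $t'\le t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-point}}

\begin{proof}
Suppose that $T<T^*$. By \eqref{vol-t}, the convex set $\bigcap_{t<T}\widehat\Sigma_t$ has positive volume, so it contains a ball $B_\rho(Y)$. After a horizontal translation $Y'=0$, and then $h\ge\rho$ by \eqref{proj}. Since $r(T)>0$, the function $v$ lives on a finite time interval and lies between two positive constants. By Proposition \ref{prop-curv} and (P2), $h(\cdot,t)$ has a smooth admissible limit as $t\to T$. By (P1) the solution continues beyond $T$, a contradiction. Hence $T=T^*$.

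The points $z_t$ stay in a bounded set, so $F(z_t,0)\le C$. Taking $t'=0$ in \eqref{diam} gives $\diam\widehat\Sigma_t\le Cr(t)\to0$. The nested compact sets $\widehat\Sigma_t$ therefore decrease to a point $p$. Each of them meets $\p\R^{n+1}_+$, so $p\in\p\R^{n+1}_+$.
\end{proof}

\section{Normalized capillary Gauss curvature flow}\label{sec4}

Translate horizontally so that $p=0$. By \eqref{vol-t}, $v(\cdot,s)$ is then the support function of \eqref{rescaled}, and it is defined for all $s\ge0$. Since $h$ is non-negative and strictly decreasing, $v>0$. The bodies $\Omega_s\coloneqq r(t)^{-1}\widehat\Sigma_t$ contain the origin and have volume $\Vol(\widehat{\Ct})$. By Theorem \ref{thm-point} they lie in a fixed ball, so $v\le C$. The following statement is the second half of Theorem \ref{main}.

\begin{thm}\label{thm-conv}
As $s\to\infty$, $v(\cdot,s)$ converges in $C^\infty(S)$ to a positive admissible function $v_\infty$ with $v_\infty\det A[v_\infty]=\ell$.
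\end{thm}

\subsection{Lower bound of the support function}

\begin{prop}\label{prop-lower}
We have $\inf_{S\times[0,\infty)}v>0$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of times.} By \eqref{vol-t}, the left side of \eqref{diam} is bounded from below. Fix $t'$ and let $t\to T^*$. Then $z_t\to0$, and we obtain $F(0,t')\ge-C$ for all $t'<T^*$. So \eqref{mono} with $z=0$ gives
\begin{equation}\label{dissipation}
\int_0^\infty\!\!\int_S\frac{(q-1)^2}{q}\,dm\,ds<\infty,\qquad\text{where }q\coloneqq\frac{v\det A[v]}{\ell}.
\end{equation}

Suppose that $\min_Sv(\cdot,s_j)\to0$. Then $s_j\to\infty$. Since $\p_sv\le v$, the minima still tend to zero if each $s_j$ is replaced by any time in $[s_j,s_j+1]$. By \eqref{dissipation}, we can choose these times so that the inner integral tends to zero. Write $v_j$ and $q_j$ for $v$ and $q$ at time $s_j$. After passing to a subsequence, $q_j\to1$ almost everywhere. By Blaschke's selection theorem \cite[Theorem 1.8.7]{Sch}, we may also assume that $\Omega_{s_j}$ converges to a compact convex set $\Omega\subset\Hs$. This set has volume $\Vol(\widehat{\Ct})$, hence interior points. Its support function $v_*$ is the uniform limit of the $v_j$ on $S$, so $v_*\ge0$ and $v_*$ has a zero in $S$.

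\smallskip
\emph{Step 2: the volume formula in the limit.} Consider the open convex set
\[
U\coloneqq\{z\in\R^n : \ip zx<v_*(x)\text{ for all }x\in S\}.
\]
It does not contain $0$. By \eqref{proj}, it contains $Y'$ for every interior point $Y$ of $\Omega$. Fix $z\in U$. By \eqref{volume},
\[
\int_S\frac{v_j-\ip zx}{v_j}\,q_j\,dm=1,
\]
and the integrand is positive for large $j$. Fatou's lemma yields
\[
\int_S\frac{v_*-\ip zx}{v_*}\,dm\le1,
\]
where the integrand is $+\infty$ at the zeros of $v_*$. The numerator has a positive minimum, so $1/v_*$ is integrable. The inequality now says that
\begin{equation}\label{g}
\ip zg\ge0\quad\text{for all }z\in U,\qquad\text{where }g\coloneqq\int_S\frac{x'}{v_*}\,dm\in\R^n.
\end{equation}

\smallskip
\emph{Step 3: reflection.} There is a unit vector $w\in\R^n$ such that
\[
\ip wg\le0\qquad\text{and}\qquad\ip wz\le0\quad\text{for all }z\in U.
\]
If $g\ne0$, take $w=-g/|g|$ and use \eqref{g}. If $g=0$, separate $0$ from $U$. Since $U$ contains the projection of the interior of $\Omega$, we get $\ip wY\le0$ for all $Y\in\Omega$.

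The reflection $Rx\coloneqq x-2\ip wxw$ preserves $S$ and $dm$. Let $S^+\coloneqq\{x\in S:\ip wx>0\}$. For $x\in S^+$ and $Y\in\Omega$ we have $\ip Y{Rx}\ge\ip Yx$, and therefore $v_*(Rx)\ge v_*(x)$. Thus the integrand in
\[
0\ge\ip wg=\int_{S^+}\ip wx\Big(\frac1{v_*(x)}-\frac1{v_*(Rx)}\Big)\,dm
\]
is non-negative, and must vanish almost everywhere. By continuity $v_*\circ R=v_*$ on $S$, and so $RU=U$. But $U$ is a non-empty open set lying on one side of $w^\perp$. This is a contradiction.
\end{proof}

\subsection{A gradient inequality}
Fix $\alpha\in(0,1)$. Let $\cX$ be the space of functions in $C^{3,\alpha}(S)$ that satisfy \eqref{robin}, and let $\cY\coloneqq C^{1,\alpha}(S)$. On the open set of positive admissible $u\in\cX$, define
\[
J(u)\coloneqq\int_S\ell\log u\,d\sigma-V(u),\qquad M(u)\coloneqq\frac\ell u-\det A[u]\in\cY.
\]
Both maps are real analytic, because $\cY$ is a Banach algebra. By Proposition \ref{prop-basic},
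\begin{equation}\label{gradient}
J'(u)\phi=\int_SM(u)\,\phi\,d\sigma\qquad\text{for all }\phi\in\cX.
\end{equation}
\L ojasiewicz's inequality \cite{Loj} states that if $\Gamma$ is real analytic near $0\in\R^k$, then there is $\beta\in[\frac12,1)$ with $|\Gamma(\eta)-\Gamma(0)|^\beta\le C|D\Gamma(\eta)|$ for all small $\eta$. Simon's reduction \cite{Simon} transfers it to $J$.

\begin{prop}\label{prop-LS}
Let $u_0$ be smooth, positive and admissible, with $M(u_0)=0$. Then there is $\beta\in[\frac12,1)$ such that $|J(u)-J(u_0)|^\beta\le C\|M(u)\|_{\cY}$ for all $u$ near $u_0$ in $\cX$.
\end{prop}

\begin{proof}
The operator $L\coloneqq M'(u_0)=-\cA_{u_0}-\ell u_0^{-2}$ is elliptic with smooth coefficients. By Schauder theory for the oblique derivative problem \cite[Section 6.7]{GT}, $L\colon\cX\to\cY$ is Fredholm of index zero. Let $\Pi$ be the $L^2$-orthogonal projection onto its kernel $N$. By Proposition \ref{prop-basic}, $L$ is symmetric, so its range is orthogonal to $N$. Hence $L+\Pi$ is injective, and therefore an isomorphism. By the analytic inverse function theorem, the map $u\mapsto M(u)+\Pi(u-u_0)$ has an analytic local inverse $\Psi$ with $\Psi(0)=u_0$. Let $\Gamma$ be the restriction of $J\circ\Psi$ to a neighborhood of $0$ in $N$.

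For $u$ near $u_0$, put $\eta\coloneqq\Pi(u-u_0)$ and $\bar u\coloneqq\Psi(\eta)$. Since $u=\Psi(\eta+M(u))$, we have $\|u-\bar u\|_{\cX}\le C\|M(u)\|_{\cY}$. As $M$ is Lipschitz near $u_0$, it follows that $\|M\|_{\cY}\le C\|M(u)\|_{\cY}$ on the whole segment from $u$ to $\bar u$. Then \eqref{gradient} gives
\[
|J(u)-\Gamma(\eta)|\le C\|M(u)\|_{\cY}^2,\qquad|D\Gamma(\eta)|\le C\|M(\bar u)\|_{\cY}\le C\|M(u)\|_{\cY}.
\]
Since $\Gamma(0)=J(u_0)$, the claim follows from \L ojasiewicz's inequality for $\Gamma$. If $N=\{0\}$, the first estimate alone gives it with $\beta=\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-conv}}

\begin{proof}
Write $v(s)$ for $v(\cdot,s)$ and $\|\cdot\|$ for the norm of $L^2(d\sigma)$. By Propositions \ref{prop-lower} and \ref{prop-curv}, $v$ and the eigenvalues of $A[v]$ lie between positive constants. By (P2), the family $\{v(s)\}_{s\ge1}$ is precompact in $C^\infty(S)$. By \eqref{dissipation}, there are times $s_j\to\infty$ such that $v(s_j)$ converges smoothly to a positive admissible function $v_\infty$ with $v_\infty\det A[v_\infty]=\ell$, that is, $M(v_\infty)=0$.

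Put $E(s)\coloneqq J(v(s))-J(v_\infty)$. Equation \eqref{normalized} can be written as $\p_sv=-vM(v)/\det A[v]$, so by \eqref{gradient}
\begin{equation}\label{descent}
-E'=\int_S\frac{v\,M(v)^2}{\det A[v]}\,d\sigma\ge C^{-1}\|M(v)\|\,\|\p_sv\|.
\end{equation}
In particular $E$ decreases to $0$. If $E$ vanishes at a finite time, then $v$ is stationary from that time on, and we are done. So assume that $E>0$.

By precompactness, there is $\delta>0$ such that Proposition \ref{prop-LS}, with $u_0=v_\infty$, applies to $v(s)$ whenever $s\ge1$ and $\|v(s)-v_\infty\|\le\delta$. Each derivative of $M(v(s))$ is bounded for $s\ge1$, so interpolation gives $\|M(v)\|_{\cY}\le C_\varepsilon\|M(v)\|^{1-\varepsilon}$ for every $\varepsilon\in(0,1)$. Choose $\varepsilon$ with $\gamma\coloneqq\beta/(1-\varepsilon)<1$. At the times just described we then have $E^\gamma\le C\|M(v)\|$, and \eqref{descent} becomes
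\[
\|\p_sv\|\le-C\frac{d}{ds}E^{1-\gamma}.
\]
Integrating from $s_j$, we find that for $s\ge s_j$, as long as $v$ has stayed within $L^2$-distance $\delta$ of $v_\infty$,
\[
\|v(s)-v_\infty\|\le\delta_j\coloneqq\|v(s_j)-v_\infty\|+CE(s_j)^{1-\gamma}.
\]
Now $\delta_j\to0$. Once $\delta_j<\delta$, the distance $\delta$ is never reached, and the last inequality holds for all $s\ge s_j$. Hence $v(s)\to v_\infty$ in $L^2$ and, by precompactness, in $C^\infty$.
\end{proof}

The admissible function $v_\infty$ is the support function of a smooth, strictly convex capillary hypersurface, and the equation $v_\infty\det A[v_\infty]=\ell$ is \eqref{soliton}. Theorems \ref{thm-point} and \ref{thm-conv} therefore prove Theorem \ref{main}.

\section{Perspective}\label{sec5}

The proof uses little about $\ell$. Consider capillary hypersurfaces moving with inward normal speed $\psi(\nu)K$, where $\psi$ is smooth and positive on $S$, depends only on $x_{n+1}$, and satisfies $\n_\mu\log\psi\le2\cot\theta$ on $\p S$. Replace $\ell$ by $\psi$ in \eqref{scalar} and in the definitions of $\omega$, $dm$, $f$, $C_0$, $q_z$, $J$ and $M$, and put $T^*\coloneqq\Vol(\widehat\Sigma_0)/\omega$. The measure $dm$ is still invariant under the reflections of Proposition \ref{prop-lower}. Apart from constants, the only change in the estimates is that $\n_\mu\log\det A=\n_\mu\log\psi-\cot\theta$ on $\p S$. The computation in Proposition \ref{prop-evol} then gives
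\[
\n_\mu\Phi\le(\n_\mu\log\psi-\cot\theta)\,\lambda_n\le\cot\theta\,\Phi,
\]
which is all that Proposition \ref{prop-curv} requires. So the flow contracts to a point $p$ at time $T^*$, and $r(t)^{-1}(\Sigma_t-p)$ converges smoothly to a solution of $\psi K=\ip X\nu$. The case $\psi\equiv1$ is the ordinary Gauss curvature flow with a constant acute contact angle.

The argument does not identify the limit. Whether $\Ct$ is the only strictly convex solution of \eqref{soliton}, as proposed in \cite[Conjecture 1.2]{MWW}, is not decided here.

\end{document}
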